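\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools,mathrsfs,enumerate,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathscr F}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

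\title[The sharp range of initial data]{The sharp range of Besov initial data for reaction-diffusion equations driven by non-trace-class noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic reaction-diffusion equations, non-trace-class noise, critical spaces, endpoint estimates, nonexistence}
\subjclass[2020]{Primary 35K57; Secondary 35A01, 35B44, 35R60, 60H15}

\begin{abstract}
We determine the Besov spaces $B^s_{q,p}$, with $|s|<2$, $1<q<\infty$ and $1\le p\le\infty$, in which stochastic reaction-diffusion systems with polynomial nonlinearities and multiplicative non-trace-class noise are locally solvable. The conditions are explicit and include every endpoint. If they hold, each system with the prescribed growth has a unique maximal solution, which is H\"older continuous at positive times. If they fail, some system of four equations has no local solution. This extends the critical theory of Agresti, Germ and Veraar down to the Fujita exponent and removes all but one of their restrictions on the spatial integrability. The remaining restriction is shown to be optimal, which answers a question of theirs. For the three-dimensional stochastic Allen--Cahn equation, the critical space $B^{3/q-1}_{q,p}$ with $p<\infty$ is allowed exactly when $q<9$, or $q=9$ and $p\le3$.
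\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Reaction-diffusion systems describe interacting populations, chemical kinetics and the separation of phases, and multiplicative noise accounts for fluctuations in the reaction rates. A basic question is how singular the initial state of such a system may be. The answer matters also for smooth data, because it tells which a priori bounds prevent blow-up. We study this question for
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
\dd u_i-\dv(a_i\nabla u_i)\,\dd t&=\big[\dv F_i(\cdot,u)+f_i(\cdot,u)\big]\dd t+g_i(\cdot,u)\cdot\dd W,\\
u|_{\partial\cO}=0,\qquad u(0)&=u_0,
\end{aligned}\right.
\end{equation}
where $1\le i\le\ell$ and $\cO\subset\R^d$ is a bounded $C^2$-domain. The nonlinearities $f,F,g$ grow with orders $1+\rho_1$, $1+\rho_2$, $1+\rho_3$. The roughness of $W$ is measured by a number $\lambda\in(0,1]$. Spatially bounded noise has $\lambda=1$, and space-time white noise on an interval has $\lambda=\frac12$.

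For the deterministic semilinear heat equation the picture is well developed. Lebesgue data were treated by Weissler \cite{Wei} and by Brezis and Cazenave \cite{BC96}, and critical Besov data by Miao, Yuan and Zhang \cite{MYZ}. Smoothness $-2/(1+\rho_1)$ is a barrier which scaling does not detect; see Molinet and Tayachi \cite{MT}, Brandolese and Cortez \cite{BC19}, and Chevyrev, Oh and Wang \cite{COW}. Existence for small data in the endpoint critical space was recently proved by Diebou and Phuc \cite{DP}. Auscher and Bechtel \cite{AB} allow rough coefficients.

For non-trace-class noise, Cerrai \cite{Cer} considers continuous data, and Naik and Tripathi \cite{NT} consider rough data in a Hilbert scale. The work closest to ours is that of Agresti, Germ and Veraar \cite{AGV}, which builds on \cite{AV22,AV23,AGVnoise}. Suppose that
\begin{equation}\label{eq:rel}
\rho_1=\rho,\qquad \rho_2=\rho/2,\qquad \rho_3\le\lambda\rho/2 .
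\end{equation}
Then \cite[Theorem 1.1]{AGV} gives a unique maximal solution for data in the critical space $B^{d/q-2/\rho}_{q,p}$, with suitable $p>2$, provided that
\begin{gather}
\rho>\max\Big\{\frac2d,\frac4{d+2}\Big\},\qquad q\ge2,\qquad \frac dq<\lambda+\min\Big\{\frac d{\rho+1},\frac2\rho\Big\},\label{eq:old}\\
\frac dq>\max\Big\{\frac2{\rho(\rho+1)},\,\frac2\rho-\frac1{1+\rho_3}\Big\}\label{eq:line}
\end{gather}
(with $q>2$ for white noise). Whether these restrictions are optimal is left open in \cite[Example 1.2]{AGV}.

We give a necessary and sufficient condition on $(s,q,p)$, for arbitrary $\rho_1,\rho_2,\rho_3>0$. The coefficients are as general as in \cite{AGV}, so they may be random and merely measurable in time, and our class of noises contains the one used there.

\subsection{Scaling and integrability thresholds}
This subsection is heuristic. Put $\gamma=\frac dq-s$. A bump of width $2^{-k}$ and norm one in $B^s_{q,p}$ has height $2^{k\gamma}$ and survives for a time $4^{-k}$. During this time the three nonlinear terms do not dominate the diffusion if
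\[
\gamma\rho_1\le2,\qquad\gamma\rho_2\le1,\qquad\gamma\rho_3\le\lambda .
\]
A wave of frequency $2^k$ and norm one has height $2^{-ks}$ and the same lifetime. It produces a mass $4^{-k}2^{-ks(1+\rho_1)}$ through $f$, and a quadratic variation $4^{-k}2^{-2ks(1+\rho_3)}$ through $g$. These stay bounded if $s\ge-2/(1+\rho_1)$ and $s\ge-1/(1+\rho_3)$, which explains \eqref{eq:line}. The same two quantities must be bounded for bumps, which matters when $\gamma\ge d$. In the cases of equality, the contributions of all scales have to be summable, and this restricts $p$.

There is one more obstruction, which is due to the noise and appears only for $q<2$. Waves of different frequencies may occupy disjoint regions, and the first stochastic Picard iterate can then be less integrable than the datum. This is the origin of the last term in \eqref{Cg} below.

\subsection{Illustration: critical spaces for scalar SPDEs}
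Under \eqref{eq:rel}, and away from the endpoints, our results take the following form.

\begin{theorem}\label{t:intro}
Let $\ell=1$, and let \eqref{eq:rel} hold with $\rho>2/d$. Let $q\in(1,\infty)$ and $p\in[1,\infty)$, with $s=\frac dq-\frac2\rho\in(-2,2)$.
\begin{enumerate}[\rm(1)]
\item If \eqref{eq:line} holds, then under Assumptions \ref{a:coef} and \ref{a:noise} equation \eqref{eq:main} has, for every $\cF_0$-measurable $u_0$ with values in $B^s_{q,p}$, a unique maximal solution $(u,\sigma)$ in the sense of Theorem \ref{t:exist}. Almost surely, $u\in C^{\theta/2,\theta}_{\rm loc}((0,\sigma)\times\overline\cO)$ for all $\theta\in(0,\lambda)$.
\item If the strict inequality opposite to \eqref{eq:line} holds, then there are such an equation, driven by one real Brownian motion, and a deterministic $u_0\in B^s_{q,p}$ for which no local solution exists.
\end{enumerate}
\end{theorem}

Thus only the Fujita condition $\rho>2/d$ remains of \eqref{eq:old}, while \eqref{eq:line} is sharp. The complete statements are:
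\begin{itemize}
\item existence and uniqueness in the full range, endpoints included -- Theorem \ref{t:exist};
\item nonexistence for systems everywhere outside this range -- Theorem \ref{t:non};
\item nonexistence for given scalar equations, such as Allen--Cahn -- Proposition \ref{p:scalar}.
\end{itemize}

We do not use stochastic maximal regularity. In the spirit of the weighted norms of \cite{Wei} and the Whitney averages of \cite{AB}, we measure a function by its suprema over parabolic Whitney boxes. Each Duhamel operator is then dominated by an explicit operator on sequences, for which the endpoint estimates are elementary.

The results are stated in Section \ref{s:main}, applied to concrete models in Section \ref{s:appl}, and proved in Section \ref{s:proofs}.

\section{Main results}\label{s:main}

\subsection{Setting}
We work on a probability space with a filtration $(\cF_t)$ satisfying the usual conditions. We write $\|\cdot\|_r$ for the spatial $L^r$-norm and omit the target space $\R^\ell$ from the notation.

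\subsubsection{Function spaces with Dirichlet boundary conditions}
For $1<q<\infty$ and $|s|\le2$, let $H_D^{s,q}$ be the Bessel potential scale of the Dirichlet Laplacian $\Delta$. Thus $H_D^{2,q}=W^{2,q}(\cO)\cap W_0^{1,q}(\cO)$ and $H_D^{-s,q}=(H_D^{s,q'})^*$. For $|s|<2$ and $1\le p\le\infty$ set
\[
B^s_{q,p}=(H_D^{-2,q},H_D^{2,q})_{(s+2)/4,\,p},\qquad \gamma=\frac dq-s .
\]
These are the spaces ${}_DB^s_{q,p}(\cO)$ of \cite{AGV}. The Sobolev embedding $B^s_{q,p}\hookrightarrow B^{\tilde s}_{\tilde q,\tilde p}$ holds if $q\le\tilde q$ and either $\gamma<\tilde\gamma$, or $\gamma=\tilde\gamma$ and $p\le\tilde p$.

\subsubsection{Nonlinearities and coefficients}
Write $N_1=f$, $N_2=F$ and $N_3=g$. Here $f_i$, $F_i$ and $g_i$ take values in $\R$, $\R^d$ and $\R^\ell$.

\begin{assumption}\label{a:coef}
The maps $a_i(t,\omega,x)$ and $N_j(t,\omega,x,y)$ are progressively measurable, jointly with the Borel variables $x,y$. Uniformly in $(t,\omega)$, the real matrices $a_i$ are uniformly elliptic and bounded in $C^1(\overline\cO)$. There are $\rho_1,\rho_2,\rho_3>0$ and $C$ such that
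\[
|N_j(\cdot,0)|\le C,\qquad |N_j(\cdot,y)-N_j(\cdot,y')|\le C(1+|y|+|y'|)^{\rho_j}|y-y'| .
\]
\end{assumption}

If $N_j$ vanishes or is globally Lipschitz, then $\rho_j$ can be taken as small as we like.

\subsubsection{The noise term}
\begin{assumption}\label{a:noise}
$W=R\mathcal W$, where $\mathcal W$ is a cylindrical Brownian motion on $L^2(\cO;\R^\ell)$ and $R:L^2(\cO;\R^\ell)\to L^b(\cO;\R^\ell)$ is bounded, for some $b\in[2,\infty]$ with $b>d$. We put
\[
m=b'\in[1,2],\qquad\lambda=1-d/b .
\]
\end{assumption}

\begin{remark}
In \cite{AGV} each component of the noise is given by $Re_n=\mu_n\varphi_n$, with orthonormal systems $(e_n)$, $(\varphi_n)$ and $\sum_n|\mu_n|^\zeta\|\varphi_n\|_\infty^2<\infty$, or $\mu\in\ell^\infty$ if $\zeta=\infty$. This is a special case, with $\frac1b=\frac12-\frac1\zeta$ and the same $\lambda$. Indeed,
$\|\sum x_n\|\varphi_n\|_\infty\varphi_n\|_{m'}^m\le\sum|x_n|^m\|\varphi_n\|_\infty^2$
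holds for $m=1$ and $m=2$, hence in between by the Riesz--Thorin theorem. Now use H\"older's inequality with $\frac1m=\frac12+\frac1\zeta$.
\end{remark}

The \emph{model noise} has independent components, each given by the operator $R_b$ defined by
\[
R_2h=h,\qquad R_bh(x)=\int_\cO|x-y|^{-\frac d2-\frac db}h(y)\,\dd y\quad(2<b<\infty),\qquad R_\infty h=\int_\cO h .
\]
These are white noise, a Riesz noise, and a multiple of one real Brownian motion. The operator $R_b$ is self-adjoint and preserves positivity. It maps $L^2$ to $L^b$, by the Hardy--Littlewood--Sobolev inequality. Estimating $R_bh$ from below on a cube $Q\subset\cO$, or using the Cauchy--Schwarz inequality if $b=2$, gives
\begin{equation}\label{eq:Rlow}
\|R_bh\|_2\gtrsim|Q|^{\frac1m-1}\int_Qh\qquad(h\ge0).
\end{equation}

\subsubsection{Solution spaces}
For $k\ge0$ let $I_k=(4^{-k-1},4^{-k}]$, and let $\cD_k$ be the set of dyadic cubes of side $2^{-k}$ that meet $\cO$. We identify a sequence $v=(v_Q)_{Q\in\bigcup\cD_k}$ with the step functions $v_k=\sum_{Q\in\cD_k}v_Q\one_Q$ and set
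\[
\|v\|_{E^s_{q,p}}=\big\|(2^{ks}\|v_k\|_q)_k\big\|_{\ell^p}=\big\|(2^{-k\gamma}\|v\|_{\ell^q(\cD_k)})_k\big\|_{\ell^p}.
\]
A function $v$ on $(0,1]\times\cO$ is extended by zero in $x$ and is measured through the sequence $v_Q=\|v\|_{L^\infty(I_k\times Q)}$. To the three nonlinearities we attach the exponents
\[
\begin{array}{c|cccc}
 &\lambda_j&m_j&n_j&\delta_j=2/n_j-\lambda_j\\ \hline
j=1&2&1&1&0\\
j=2&1&1&1&1\\
j=3&\lambda&m&2&d/b
\end{array}
\]
Let $x_Q$ be the centre of $Q$ and $\Phi_k(x)=2^{kd}e^{-2^k|x|}$. Define the monotone sublinear operators
\[
(T_jv)_Q=2^{k\delta_j}\Big(\sum_{l\ge k}4^{-l}\big(\Phi_k*|v_l|^{m_j}\big)(x_Q)^{n_j/m_j}\Big)^{1/n_j},\qquad Q\in\cD_k .
\]
Replacing $x_Q$ by another point of $3Q$ changes this by a bounded factor.

A \emph{Whitney lattice} is a finite sum $V$ of spaces $E^s_{q,p}$ with $s>-1$ and $1<p,q<\infty$, with the usual norm of a sum. It is reflexive, so its norm is order continuous and has the Fatou property. We call $V$ \emph{stable} if $s<0$ in every summand and
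\begin{equation}\label{eq:stable}
\|T_j(|v|^{1+\rho_j})\|_V\lesssim\|v\|_V^{1+\rho_j},\qquad j=1,2,3 .
\end{equation}
A stable lattice contains all bounded functions, and the sum of two stable lattices is stable.

\subsection{Local existence, uniqueness, and regularity}
Our test functions are the elements of $\mathcal T=\bigcap_{1<r<\infty}H_D^{2,r}\subset C^1(\overline\cO)$.

\begin{definition}\label{d:sol}
A \emph{local solution} of \eqref{eq:main} consists of a stopping time $\sigma$, with $\sigma>0$ a.s., and a progressively measurable $u$ that is a.s.\ continuous on $(0,\sigma)\times\overline\cO$, with the following property. For each $i$ and $\phi\in\mathcal T$, a.s.\ for all $t<\sigma$, we have on $(0,t)\times\cO$
\[
u\in L^r\ \text{ for some }r>1,\qquad f(\cdot,u),\,F(\cdot,u)\in L^1,\qquad R^*(\phi g_i(\cdot,u))\in L^2,
\]
and
\[
\langle u_i(t)-u_{0,i},\phi\rangle=\int_0^t\Big[\langle u_i,\dv(a_i^T\nabla\phi)\rangle+\langle f_i(\cdot,u),\phi\rangle-\langle F_i(\cdot,u),\nabla\phi\rangle\Big]\dd t'+\int_0^t\langle R^*(\phi g_i(\cdot,u)),\dd\mathcal W\rangle .
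\]
It is \emph{regular} if there is a stable lattice $V$ such that a.s.\ $\one_{(0,t]}u\in V$ for all $t<\sigma\wedge1$.
\end{definition}

\begin{definition}
Let $|s|<2$, $1<q<\infty$ and $1\le p\le\infty$. Put
\[
\gamma=\frac dq-s,\qquad q_1=\max\{q,1+\rho_1\},\qquad q_3=\max\{q,m(1+\rho_3)\}.
\]
The triple $(s,q,p)$ is \emph{admissible} if the following three conditions hold. First,
\begin{equation}\tag{Cs}\label{Cs}
\gamma\rho_1\le2,\qquad\gamma\rho_2\le1,\qquad\gamma\rho_3\le\lambda,
\end{equation}
where any equality requires $p<\infty$, and equality in the first or third place also requires $\gamma<d$. Moreover,
\begin{align}
\gamma-\frac d{q_1}&\le\frac2{1+\rho_1},&&\text{where equality requires }\ p\le1+\rho_1,\tag{Cf}\label{Cf}\\
\gamma-\frac d{q_3}&\le\frac1{1+\rho_3},&&\text{where equality requires }\ \frac{1+\rho_3}p\ge\max\Big\{\frac12,\ \frac1{q_3}-\frac{\lambda-\gamma\rho_3}d\Big\}.\tag{Cg}\label{Cg}
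\end{align}
\end{definition}

For $q\ge2$ the requirement in \eqref{Cg} is simply $p\le2(1+\rho_3)$.

\begin{theorem}[Local existence and uniqueness]\label{t:exist}
Let Assumptions \ref{a:coef} and \ref{a:noise} hold, let $(s,q,p)$ be admissible, and let $u_0\in L^0_{\cF_0}(\Omega;B^s_{q,p})$. Then \eqref{eq:main} has a regular local solution $(u,\sigma)$ with the following properties.
\begin{enumerate}[\rm(1)]
\item\label{i:uni} \emph{(Uniqueness and maximality)} Let $(v,\tau)$ be a local solution with the same datum. Suppose that it is regular, or that $v(t)\to u_0$ in $B^s_{q,p}$ a.s.\ as $t\downarrow0$. Then a.s.\ $\tau\le\sigma$ and $v=u$ on $(0,\tau)$.
\item\label{i:reg} \emph{(Regularization)} A.s., $u\in C^{\theta/2,\theta}_{\rm loc}((0,\sigma)\times\overline\cO)$ for all $\theta\in(0,\lambda)$, and $u=0$ on $\partial\cO$.
\item\label{i:blow} \emph{(Blow-up criterion)} For every $t_0>0$,
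\[
\P\big(t_0<\sigma<\infty,\ \{u(t):t_0\le t<\sigma\}\text{ is relatively compact in }B^s_{q,p}\big)=0 .
\]
\item\label{i:init} \emph{(Initial value)} If $s<0$, $q\ge m$, $1<p<\infty$, and \eqref{Cf} and \eqref{Cg} are strict, then a.s.\ $u(t)\to u_0$ in $B^s_{q,p}$ as $t\downarrow0$.
\end{enumerate}
\end{theorem}

The solutions of \cite{AGV} attain their data in norm. By \eqref{i:uni}, they agree with ours whenever both theories apply.

\subsection{Nonexistence outside the admissible range}

\begin{theorem}[Sharpness]\label{t:non}
Let $\ell\ge4$ and $a_i=\mathrm{Id}$, and let $W$ be the model noise. Let $|s|<2$, $1<q<\infty$ and $1\le p\le\infty$, and suppose that $(s,q,p)$ is not admissible for $(\rho_1,\rho_2,\rho_3)$. Then there are deterministic nonlinearities satisfying Assumption \ref{a:coef} with these exponents, and a deterministic $u_0\in B^s_{q,p}$, for which \eqref{eq:main} has no local solution.
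\end{theorem}

This theorem concerns the class of all systems with the given growth. A particular equation may do better, for instance through a maximum principle. The two thresholds behind \eqref{eq:line}, however, also apply to individual scalar equations.

\begin{proposition}[Scalar equations]\label{p:scalar}
Let Assumptions \ref{a:coef} and \ref{a:noise} hold with $\ell=1$, $a=\mathrm{Id}$ and $F=0$. Suppose that, for some $c,C>0$, one of the following holds:
\begin{enumerate}[\rm(a)]
\item $|f(\cdot,y)|\ge c|y|^{1+\rho_1}-C$ and $2(1+\rho_3)\le1+\rho_1$; in this case put $r=1+\rho_1$;
\item $g(\cdot,y)\ge c|y|^{1+\rho_3}-C$ and $W$ is a real Brownian motion; in this case put $r=2(1+\rho_3)$.
\end{enumerate}
Then there is a deterministic $u_0$, belonging to $B^{-2/r}_{q,p}$ for all $q\in(1,\infty)$ and $p>r$, for which \eqref{eq:main} has no local solution.
\end{proposition}

\subsection{Lebesgue spaces and measures}

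\begin{corollary}\label{c:leb}
Let Assumptions \ref{a:coef} and \ref{a:noise} hold, and put $\gamma_c=\min\{2/\rho_1,1/\rho_2,\lambda/\rho_3\}$.
\begin{enumerate}[\rm(1)]
\item Theorem \ref{t:exist} applies to data in $L^r(\cO)$ whenever $1<r<\infty$ and $r\ge d/\gamma_c$.
\item If $\gamma_c>d$, it applies to finite measures. For these data, a.s.\ on $\{\sigma<\infty\}$, the norm $\|u(t)\|_1$ is unbounded as $t\uparrow\sigma$.
\end{enumerate}
\end{corollary}

\section{Applications}\label{s:appl}

\subsection{Allen--Cahn type nonlinearities}
Let $d\ge2$ and consider
\[
\dd u-\Delta u\,\dd t=(u-u^3)\,\dd t+g(u)\,\dd W,\qquad\rho_3\le\min\{\tfrac12,\lambda\}.
\]
The critical spaces are $B^{d/q-1}_{q,p}$. Let $p<\infty$ and $d/q<3$. By Theorem \ref{t:exist} and Proposition \ref{p:scalar}(a), this equation has a local solution for every datum in $B^{d/q-1}_{q,p}$ if and only if
\[
q<3d,\qquad\text{or}\qquad q=3d\ \text{ and }\ p\le3 .
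\]
This holds for each such $g$ and each noise. For $d=3$ it settles the question in \cite[Example 1.2]{AGV} and adds the endpoint space $B^{-2/3}_{9,3}$. The existence part applies equally to the Gray--Scott system.

\subsection{Fisher--KPP type nonlinearities}
Let $\rho_1=1$ and $F=0$, as in the Fisher--KPP equation and the Lotka--Volterra system. If $d=1$ and $\rho_3<\lambda$, then finite measures are allowed as data, and an $L^1$-bound rules out blow-up. This includes space-time white noise with $\rho_3<\frac12$. If $d=2$ and $\rho_3\le\lambda/2$, then every $L^r$ with $r>1$ is allowed, whereas \cite[Section 3]{AGV} needs $r>2(1+\rho_3)/(2+\rho_3)$.

\subsection{Burgers type nonlinearities}
Let $d=1$, $\rho_2=1$ and $f=0$, and let $g$ be globally Lipschitz. Taking $\rho_1$ and $\rho_3$ small, we find that all the critical spaces $B^{1/q-1}_{q,p}$ with $1<q<\infty$ and $p<\infty$ are allowed, also for space-time white noise. The critical results for this equation in \cite{AGV} require $d\ge2$.

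\section{Proofs of the main results}\label{s:proofs}

\subsection{Linear estimates}
Here $a$ is one of the $a_i$ and $0\le t\le1$. We write $\Gamma_\vt(x)=\vt^{-d/2}e^{-c|x|^2/\vt}$, where $c>0$ may change from line to line. Constants depend on $a$ only through the bounds in Assumption \ref{a:coef}. We use the following known facts.

\begin{enumerate}[(F1)]
\item The Dirichlet Green function of $\partial_t-\dv(a\nabla\,\cdot)$ satisfies $0\le G(t,x;t',y)\lesssim\Gamma_{t-t'}(x-y)$. It solves the equation in $(t,x)$ and the adjoint equation in $(t',y)$ \cite{Aro}. We set $G=0$ if $t\le t'$ or $x\notin\cO$.
\item For $1<r<\infty$ and $h\in L^r((0,1)\times\cO)$, the equation $\partial_tv-\dv(a\nabla v)=h$ with zero initial and boundary values has a solution with $\|\partial_tv\|_{L^r}+\|D^2v\|_{L^r}\lesssim\|h\|_{L^r}$ \cite{DK}. By duality, solutions of linear equations in the sense of Definition \ref{d:sol} are unique; see \cite[Subsection 4.2]{AGV} for both statements.
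\item Let $X$ be a UMD Banach function space, $M$ an $X$-valued stochastic integral with respect to $\mathcal W$, and $\langle M\rangle$ its pointwise quadratic variation. Then $\E\sup_t\|M_t\|_X^r\eqsim\E\|\langle M\rangle_1^{1/2}\|_X^r$ for $1<r<\infty$ \cite{NVW}.
\item Let $\alpha+\theta>1$, let $z$ be Lipschitz, and let $\Psi\in C^\alpha(\R^d;\R^d)$ be supported in a ball $D$ of diameter $\ve$. Then $|\int\Psi\cdot\nabla z|\lesssim\ve^{d-1+\alpha+\theta}[\Psi]_{C^\alpha}[z]_{C^\theta(D)}$. This is Young's inequality \cite{You}, applied on lines parallel to the axes.
\end{enumerate}

For $Q\in\cD_k$ and $\theta\in(0,1)$, let $\mathcal L_\theta(Q)$ consist of the functionals
\[
\Lambda v=v(P)\qquad\text{and}\qquad\Lambda v=\frac{v(P)-v(\bar P)}{(2^k\mathsf d(P,\bar P))^\theta},\qquad P\ne\bar P\in I_k\times3Q,
\]
where $\mathsf d((t,x),(\bar t,\bar x))=|t-\bar t|^{1/2}+|x-\bar x|$. Put $v^{(\theta)}_Q=\sup_{\Lambda\in\mathcal L_\theta(Q)}|\Lambda v|$, so that $v_Q^{(\theta)}\ge v_Q$.

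\begin{lemma}\label{l:green}
Let $\alpha,\theta\in(0,1)$ and $Q\in\cD_k$, and let $\Lambda\in\mathcal L_\theta(Q)$ act on the first two variables of $G$. Then $\Lambda G$ is a sum of at most two functions $H(t',y)$ of the following kind. There is $(t,x)\in I_k\times3Q$ such that $H=0$ for $t'\ge t$ and, for $\vt=t-t'>0$,
\begin{equation}\label{eq:H}
|H|+\vt^{\frac12}|\nabla H|+\vt^{\frac{1+\alpha}2}[\nabla H(t',\cdot)]_{C^\alpha(\cO\cap B(y,\sqrt\vt))}\lesssim(4^k\vt)^{-\theta/2}\Gamma_\vt(x-y).
\end{equation}
Moreover, if $m_0,n_0\ge1$ and $0\le\mu<2/n_0$, then for $(t,x)\in I_k\times3Q$
\begin{equation}\label{eq:time}
\int_0^t(4^k\vt)^{-n_0\mu/2}\big(\Gamma_\vt*|h(t')|^{m_0}\big)(x)^{n_0/m_0}\dd t'\lesssim\sum_{l\ge k}4^{-l}\big(\Phi_k*h_l^{m_0}\big)(x_Q)^{n_0/m_0}.
\end{equation}
\end{lemma}

\begin{proof}
Cut-off functions, (F2) with large $r$, and the parabolic Sobolev embedding give the usual local estimate. Namely, let $v$ solve the homogeneous equation in the part over $\cO$ of a backward parabolic cylinder of radius $\ve\le1$, and let $v$ vanish on $\partial\cO$. Then, on a cylinder smaller by a fixed factor,
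\[
\ve^\theta[v]_{C^{\theta/2,\theta}}+\ve\sup|\nabla v|+\ve^{1+\alpha}\sup_t[\nabla v(t)]_{C^\alpha}\lesssim\sup|v| .
\]
Apply this to the adjoint equation in $(t',y)$, with $\ve\eqsim\sqrt\vt$. By (F1), the left-hand side of \eqref{eq:H} for $H=G(t,x;\cdot)$ is $\lesssim\Gamma_\vt(x-y)$. Since $4^k\vt\le1$, this treats point evaluations.

Now let $\Lambda$ be a difference quotient, with $t\ge\bar t$. The function $G$, its gradient in $y$, and the $y$-differences of that gradient are solutions in $(t,x)$. For those $t'$ with $\mathsf d(P,\bar P)\le\sqrt\vt/2$, a second application of the local estimate gains the factor $(\mathsf d(P,\bar P)/\sqrt\vt)^\theta$, which gives \eqref{eq:H}. For the other $t'$ we estimate the two terms of $\Lambda G$ separately.

For \eqref{eq:time}, let $t'\in I_l$. Then $\Gamma_\vt*h_l^{m_0}\lesssim\Phi_k*h_l^{m_0}$. For $l\ge k+2$ this holds because $\vt\eqsim4^{-k}$. For $l\in\{k,k+1\}$ it holds because $\int_{Q'}\Gamma_\vt(x-y)\dd y\lesssim\int_{Q'}\Phi_k(x-y)\dd y$ for all $Q'\in\cD_l$. Finally, $\int_{I_l\cap(0,t)}(4^k\vt)^{-n_0\mu/2}\dd t'\lesssim4^{-l}$.
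\end{proof}

Let $K_1h$, $K_2h$ and $K_3h$ denote the solutions with zero initial value of
\[
\dd v-\dv(a\nabla v)\,\dd t=h\,\dd t,\qquad=\dv h\,\dd t,\qquad=h\cdot\dd W,
\]
respectively. By uniqueness, $K_jh$ up to a stopping time depends only on $h$ up to that time.

\begin{proposition}\label{p:lin}
Let $V$ be a Whitney lattice, $j\in\{1,2,3\}$ and $0<\theta<\lambda$. Let $h$ be progressively measurable with $\E\|T_jh\|_V^2<\infty$. Then $K_jh$ exists on $(0,1]$, and
\begin{equation}\label{eq:lin}
\E\|(K_jh)^{(\theta)}\|_V^2\lesssim\E\|T_jh\|_V^2 .
\end{equation}
\end{proposition}

\begin{proof}
The entries of $T_jh$ at level $0$ control the norm of $h$ in $L^{n_j}(0,1;L^{m_j})$. The norm of $V$ controls a norm $L^r((0,1)\times\cO)$ with $r>1$, since $s>-1$ in each summand. Also $T_j(\one_{(0,4^{-l}]}h)\to0$ in $L^2(\Omega;V)$ as $l\to\infty$, by dominated convergence. Hence we can pass to the limit in the weak formulation, and may assume that $h$ vanishes near $t=0$. Then $h$ is pathwise bounded.

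\emph{Step 1: the drift terms.} We have $K_1h=\iint Gh$ and $K_2h=-\iint\nabla_yG\cdot h$. These are the variational solutions, so they are adapted. Lemma \ref{l:green} with $m_0=n_0=1$ and $\mu=\delta_j+\theta<2$ gives $(K_jh)^{(\theta)}\lesssim T_jh$.

\emph{Step 2: the noise term for $a=\mathrm{Id}$.} Now $G$ is deterministic, and the solution is the stochastic convolution $z(P)=\int_0^1\langle R^*(G(P;t',\cdot)h(t')),\dd\mathcal W\rangle$. Fix $\theta_1\in(\theta,\lambda)$ and $\Lambda\in\mathcal L_{\theta_1}(Q)$. The operator $R^*$ maps $L^m$ to $L^2$, and $d-d/m=\delta_3$. So each $H$ from Lemma \ref{l:green} satisfies
\[
\|R^*(H(t')h(t'))\|_2\lesssim2^{k\delta_3}(4^k\vt)^{-(\delta_3+\theta_1)/2}\big(\Gamma_\vt*|h(t')|^m\big)(x)^{1/m}.
\]
As $\delta_3+\theta_1<1$, \eqref{eq:time} shows that the stochastic integral $\Lambda z$ has quadratic variation $\lesssim(T_3h)_Q^2$.

Put a probability measure on $\mathcal L_{\theta_1}(Q)$ by choosing each of the two types with probability $\frac12$ and choosing $P,\bar P$ uniformly. After rescaling, this probability space does not depend on $Q$. For large $r$, the Garsia--Rodemich--Rumsey inequality gives $z_Q^{(\theta)}\lesssim\|\Lambda z\|_{L^r(\dd\Lambda)}$ for a continuous version of $z$. The space $V(L^r)$ is a quotient of a finite direct sum of iterated Lebesgue spaces with exponents in $(1,\infty)$. It is therefore a UMD function space, and (F3) gives $\E\|z^{(\theta)}\|_V^2\lesssim\E\|T_3h\|_V^2$.

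\emph{Step 3: random coefficients.} As in \cite{Kry,PV}, we write $K_3h=z+w$, where $z$ is as in Step 2 and $w$ solves, path by path,
\[
\partial_tw-\dv(a\nabla w)=\dv((a-\mathrm{Id})\nabla z),\qquad w(0)=0 .
\]
We claim that
\begin{equation}\label{eq:w}
w_k^{(\theta)}\lesssim\sum_{l\ge k}2^{k-l}\,\Phi_k*z_l^{(\theta_1)} .
\end{equation}
The right-hand side defines a bounded operator on every $E^s_{q,p}$ with $s>-1$, and so on $V$. Thus \eqref{eq:w} and Step 2, applied with $\theta_1$ in place of $\theta$, imply \eqref{eq:lin}.

Suppose first that $z$ is Lipschitz in $x$ and vanishes outside $\cO$. Then $w=K_2((a-\mathrm{Id})\nabla z)$. Take $H$ as in Lemma \ref{l:green}, with $\alpha>1-\theta_1$. For $t'\in I_l$ put $\ve=2^{k-l}\sqrt\vt\le\min\{2^{-l},\sqrt\vt\}$. Use a smooth partition of unity subordinate to balls of diameter $\ve$ with bounded overlap. If such a ball contains a point $y\in\cO\cap Q'$ with $Q'\in\cD_l$, then it lies in $3Q'$. Extend $(a^T-\mathrm{Id})\nabla H$ from the part of the ball in $\cO$ to the whole ball, keeping its supremum and H\"older bounds. By (F4) and \eqref{eq:H}, this ball contributes at most
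\[
C(4^k\vt)^{-\theta/2}\vt^{-1/2}\Gamma_\vt(x-y)\,\ve^{d-1+\theta_1}2^{l\theta_1}z^{(\theta_1)}_{Q'}
\]
to $\int_\cO\nabla H\cdot(a-\mathrm{Id})\nabla z\,\dd y$. Summation over the balls gives
\[
\Big|\int_\cO\nabla H\cdot(a-\mathrm{Id})\nabla z\,\dd y\Big|\lesssim2^{k+l}(4^k\vt)^{-(2+\theta-\theta_1)/2}\big(\Gamma_\vt*z_l^{(\theta_1)}\big)(x).
\]
Now \eqref{eq:time} with $m_0=n_0=1$ and $\mu=2+\theta-\theta_1<2$ yields \eqref{eq:w}.

This argument uses only the spatial H\"older seminorms of $z$. The actual $z$ vanishes near $t=0$ and outside $\cO$, and lies in $L^\infty_tC_x^{\theta_2}$ for some $\theta_2>\theta_1$. Mollify it in $x$ at scale $1/n$ and multiply by $\min\{1,n\operatorname{dist}(x,\cO^c)\}$. The resulting Lipschitz functions converge to $z$ in $L^\infty_tC_x^{\theta_1}$. By the estimate just proved, the corresponding functions $w$ converge uniformly. Their limit is adapted, satisfies \eqref{eq:w}, and solves the equation when tested against $\mathcal T$.
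\end{proof}

For $-1<s<0$ we have $B^s_{q,p}=(L^q,H_D^{-1,q})_{-s,p}$. An equivalent norm is therefore the $\ell^p$-norm of
\[
\mathsf k_k(u_0)=2^{ks}\inf\big\{\|v_0\|_q+2^k\|v_1\|_q:\ u_0=v_0+\dv v_1\big\},\qquad k\ge0 .
\]
Let $U(t,x)=\langle G(t,x;0,\cdot),u_0\rangle$ be the free evolution. Lemma \ref{l:green} gives $U^{(\theta)}_k\lesssim\Phi_k*(|v_0|+2^k|v_1|)$ for every such decomposition. Hence
\begin{equation}\label{eq:free}
2^{ks}\|U^{(\theta)}_k\|_q\lesssim\mathsf k_k(u_0),\qquad\text{and so}\qquad\|U\|_{E^s_{q,p}}\lesssim\|u_0\|_{B^s_{q,p}} .
\end{equation}
For $p<\infty$, approximation by bounded data shows that $U$ is adapted and solves the homogeneous equation with datum $u_0$.

\subsection{Nonlinear estimates}

\begin{lemma}\label{l:red}
If $(s,q,p)$ is admissible, then $B^s_{q,p}$ embeds into a space with an admissible triple that also satisfies $s<0$, $q\ge m(1+\rho_3)$ and $1<p<\infty$.
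\end{lemma}

\begin{proof}
If $\gamma\le0$, lower $s$ until $\gamma$ is small and positive. If $p=\infty$, all inequalities are strict, so we may lower $s$ slightly and take $p=2$. If $p=1$, we may increase $p$ slightly, because all upper bounds for $p$ exceed $1$.

From now on $\gamma>0$ and $p$ are fixed. Replace $q$ by $q_3$. This affects \eqref{Cf} only if $q_3=m(1+\rho_3)>q_1$. In that case \eqref{Cf} holds strictly, since $\gamma-d/q_3\le m/q_3<2/(1+\rho_1)$. If now $s\ge0$, increase $q$ until $s$ is negative and close to $0$. For $j=1,3$ we have
\[
\gamma-\frac d{q_j}=\max\Big\{-s,\ \gamma-\frac d{m_j(1+\rho_j)}\Big\},
\]
so the inequalities persist and no new equality arises.
\end{proof}

\begin{proposition}\label{p:nonlin}
Let $(s,q,p)$ be admissible, with $s<0$, $q\ge m$ and $1<p<\infty$, and put $E=E^s_{q,p}$.
\begin{enumerate}[\rm(1)]
\item If \eqref{Cf} and \eqref{Cg} are strict, then $E$ is stable.
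\item If $q\ge m(1+\rho_3)$, then $E$ embeds into a stable lattice.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{Cg} we have $s>-1$. Fix $j$, write $\rho,n,\delta$ for $\rho_j,n_j,\delta_j$, and set
\begin{equation}\label{eq:par}
\bar p=\frac p{1+\rho},\quad\eta=\max\Big\{\frac q{1+\rho},m_j\Big\},\quad\beta=\lambda_j-\gamma\rho,\quad\kappa=\frac2n+\frac d\eta-\gamma(1+\rho)=\delta+\frac d\eta-\gamma+\beta .
\end{equation}
Then $\eta\le q$ and $\beta\ge0$. For $j=1,3$, conditions \eqref{Cf} and \eqref{Cg} say that $\kappa\ge0$, and imply $\bar p\le n$ if $\kappa=0$. For $j=2$ we always have $\kappa\ge1+s>0$.

Let $\|v\|_E\le1$ and $h=|v|^{1+\rho}$. Since $\ell^q\subset\ell^{\eta(1+\rho)}$, the numbers $c_l=2^{l(\kappa-2/n)}\|h_l\|_\eta$ satisfy $\|c\|_{\ell^{\bar p}}\le1$. For $r\ge\eta$ put, with $0/0=0$,
\[
A_{k,l}=\frac{(\Phi_k*h_l^{m_j})^{1/m_j}}{\|h_l\|_\eta},\qquad e_{k,l}=2^{-k(d/\eta-d/r)}\|A_{k,l}\|_r .
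\]
Young's convolution inequality gives $e_{k,l}\lesssim1$. Moreover,
\begin{equation}\label{eq:JF}
\sum_ke_{k,l}^\eta\lesssim1\qquad\text{if }m_j<\eta<r .
\end{equation}
To see this, let $\ell^\mu_\nu(X)$ be the space of sequences in $X$ with $(2^{k\mu}\|x_k\|)_k\in\ell^\nu$. By \cite[Theorem 5.6.1]{BL},
\begin{equation}\label{eq:BL}
(\ell_\infty^{\mu_0}(X),\ell_\infty^{\mu_1}(X))_{\theta,\nu}=\ell_\nu^{(1-\theta)\mu_0+\theta\mu_1}(X)\qquad(\mu_0\ne\mu_1).
\end{equation}
Put $r_0=r/m_j$. The map $\varphi\mapsto(\Phi_k*\varphi)_k$ is bounded from $L^\nu$ to $\ell_\infty^{d/r_0-d/\nu}(L^{r_0})$ for $\nu=1$ and $\nu=r_0$. Interpolation to $\nu=\eta/m_j$ gives \eqref{eq:JF}.

For $0<\nu\le\min\{n,r\}$, the inclusion $\ell^\nu\subset\ell^n$ and Minkowski's inequality give
\begin{equation}\label{eq:key}
2^{k(d/r-\gamma+\beta)}\|(T_jh)_k\|_r\lesssim\Big(\sum_{l\ge k}\big(2^{-(l-k)\kappa}c_l\,e_{k,l}\big)^\nu\Big)^{1/\nu}.
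\end{equation}
If $\kappa>0$, take $r=q$ and $\nu=1$. Since $c$ is bounded in $\ell^p$, we get $\|T_jh\|_E\lesssim1$. This proves (1).

For (2) it remains to treat $\kappa=0$. Then $j\in\{1,3\}$, $\delta+d/m_j=d$ and $\eta<q$. Use \eqref{eq:key} with $\nu=\bar p$ and $r\ge\max\{\eta,\bar p\}$. Together with \eqref{eq:JF} and Minkowski's inequality, it shows that
\begin{equation}\label{eq:end}
T_jh\text{ is bounded in }E^{d/r-\gamma+\beta}_{r,\infty},\qquad\text{and in }E^{d/r-\gamma+\beta}_{r,\max\{\eta,\bar p\}}\ \text{ if }m_j<\eta<r .
\end{equation}

\emph{Case 1: $\bar p<q$ and $\beta>0$.} The first bound in \eqref{eq:end}, with $r=q$, gives $\|T_jh\|_E\lesssim1$.

\emph{Case 2: $\bar p\ge q$.} Then $j=3$. Since $q=q_3$, the requirement in \eqref{Cg} gives $\bar s:=d/\bar p-\gamma+\beta\ge s$. All step functions are supported in the bounded set $\cO_0=\bigcup\cD_0$, so their $L^q$-norms are controlled by their $L^{\bar p}$-norms. Hence \eqref{eq:end} with $r=\bar p$ gives $\|T_3h\|_E\lesssim1$ if $\bar s>s$ or if $\eta>m$.

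Suppose that $\bar s=s$ and $\eta=m$. Then $q=m(1+\rho)$, $s=-1/(1+\rho)$ and $\gamma-\beta=d$. Condition \eqref{Cs} forces $\beta>0$, so $\bar p>q$. Also $d-d/\bar p=1/(1+\rho)$. If $\bar p=2$, this would give $d=\rho=1$ and $q\ge2$, which is impossible. Thus $q<\bar p<2$. Keep the functions $A_{k,l}$ fixed and consider the linear map
\[
c\mapsto\big(2^{k\delta}(c_lA_{k,l})_{l\ge k}\big)_k .
\]
The proof of \eqref{eq:key} with $r=\nu$ shows that it is bounded from $\ell^\nu$ to $\ell_\infty^{d/\nu-d}(L^q(\cO_0;\ell^2))$, for $\nu=q$ and $\nu=2$. By \eqref{eq:BL} it maps $\ell^{\bar p}$ to $\ell^s_{\bar p}(L^q(\cO_0;\ell^2))$. So $T_3h$ is bounded in $E^s_{q,\bar p}\hookrightarrow E$.

\emph{Case 3: $\bar p<q$ and $\beta=0$.} By \eqref{Cs} we have $\delta+d/\eta=\gamma<d$, so $\eta>m_j$. By \eqref{eq:end}, $T_jh$ is bounded in $E'=E^{d/r-\gamma}_{r,q}$ for every $r<q$ close to $q$.

If Case 3 occurs for no $j$, then $E$ is stable. Otherwise $\gamma<d$. Fix one $r<q$ that works for both $j=1,3$, with $r>m$ and $d/r<\gamma$. When $q$ is replaced by $r$ in \eqref{eq:par}, the number $\kappa$ becomes positive for every $j$. Indeed, either the new $\eta$ is smaller than the old one, or it equals $m_j$, and then $\kappa\ge d-\gamma$. So $E'$ is stable, by the argument for (1). Since $|v+v'|^{1+\rho}\lesssim|v|^{1+\rho}+|v'|^{1+\rho}$, the lattice $E+E'$ is stable too.
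\end{proof}

\subsection{Proof of Theorem \ref{t:exist}}
For all assertions except \eqref{i:init} we may pass to the larger space given by Lemma \ref{l:red}. Write $B=B^s_{q,p}$, and let $V\supset E^s_{q,p}$ be the stable lattice of Proposition \ref{p:nonlin}. The assumptions, with their constants, are preserved when time is shifted by a stopping time.

\emph{Step 1: bounded data.} Choose $r$ with $d/r<\lambda$. The norm of $E^{d/r}_{r,2}$ dominates the supremum norm. If $h=0$ for $t>T$, then $(T_jh)_k\lesssim2^{k\delta_j}\min\{4^{-k},T\}^{1/n_j}\sup|h|$. So Proposition \ref{p:lin} gives
\[
\E\sup|K_jh|^2\lesssim T^{\lambda-d/r}\,\E\sup|h|^2,\qquad T\le1 .
\]
For bounded data and globally Lipschitz nonlinearities, the contraction principle on short intervals now gives a unique global solution. The usual truncation and stopping argument then yields, for data in $L^0_{\cF_0}(\Omega;C(\overline\cO))$, a solution of \eqref{eq:main} which exists until $\|u(t)\|_\infty$ explodes. Every solution that is bounded near the initial time is a restriction of it. By Proposition \ref{p:lin} and \eqref{eq:free}, it has the regularity in \eqref{i:reg}.

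\emph{Step 2: existence.} We truncate by a running norm, as in \cite{AV22}. For $\ve>0$ put
\[
Y_u(t)=\|\one_{(0,t]}(1+|u|)\|_V,\qquad\Theta_u=\min\{1,(2-Y_u/\ve)_+\},\qquad N_j^\ve(u)=\Theta_uN_j(\cdot,u).
\]
For $u\in V$, the function $Y_u$ is nondecreasing and left-continuous, and $Y_u(0+)=0$. By homogeneity and $|w|^{\rho}|w'|\le|w|^{1+\rho}+|w'|^{1+\rho}$, estimate \eqref{eq:stable} implies
\begin{equation}\label{eq:bil}
\|T_j(|w|^{\rho_j}|w'|)\|_V\lesssim\|w\|_V^{\rho_j}\|w'\|_V .
\end{equation}
Let $u,v\in V$. The intervals $J_u=\{\Theta_u>0\}$ and $J_v$ are nested, say $J_v\subset J_u$. The function $w=\one_{J_u}(1+|u|)+\one_{J_v}|v|$ satisfies $\|w\|_V\le4\ve$, and
\[
|N_j^\ve(u)-N_j^\ve(v)|\le|\Theta_u-\Theta_v||N_j(\cdot,u)|+\Theta_v|N_j(\cdot,u)-N_j(\cdot,v)|\lesssim\frac{\|u-v\|_V}\ve w^{1+\rho_j}+w^{\rho_j}|u-v| .
\]
Therefore
\begin{equation}\label{eq:lip}
\|T_j(N_j^\ve(u)-N_j^\ve(v))\|_V\lesssim\ve^{\rho_j}\|u-v\|_V,\qquad\|T_j(\one_{(0,T]}N_j^\ve(u))\|_V\lesssim\ve^{\rho_j}\min\{\ve,Y_u(T)\}.
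\end{equation}
The free evolution $U$ has paths in $V$, by \eqref{eq:free}. Fix $\ve\le1$ small. By Proposition \ref{p:lin} and \eqref{eq:lip}, the map $v\mapsto\sum_jK_jN_j^\ve(U+v)$ is a contraction on the space of adapted processes that are continuous on $(0,1]\times\overline\cO$ and satisfy $\E\|v\|_V^2<\infty$. Let $v$ be its fixed point and $u^\ve=U+v$. Then $u^\ve$ solves \eqref{eq:main} up to the positive stopping time $\tau_\ve=1\wedge\inf\{t:Y_{u^\ve}(t)>\ve\}$.

On $\{\tau_\ve>1/n\}$, continue this solution from time $1/n$ by Step 1. The continuations are consistent. They define a regular solution $(u,\sigma)$ which satisfies \eqref{i:reg}, and for which $\|u(t)\|_\infty$ is unbounded as $t\uparrow\sigma$ on $\{\sigma<\infty\}$.

\emph{Step 3: uniqueness among regular solutions.} Let $(v,\tau)$ be regular, and work in the sum $V'$ of the two stable lattices. Let $\tau'>0$ be the minimum of $\sigma$, $\tau$, $1$, and the first time at which $Y_u+Y_v$ exceeds $\ve'$. On $(0,\tau')$, linear uniqueness gives
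\[
u-v=\sum_jK_j\big(\one_{(0,\tau')}(N_j(\cdot,u)-N_j(\cdot,v))\big).
\]
By \eqref{eq:lin} and \eqref{eq:bil}, the finite number $X=\E\|\one_{(0,\tau')}(u-v)\|^2_{V'}$ satisfies $X\le X/2$ if $\ve'$ is small. So $u=v$ on $(0,\tau')$. Step 1, applied at the times $1/n$, gives $u=v$ on $(0,\sigma\wedge\tau)$. Finally $\tau\le\sigma$, since otherwise $u$ would be bounded near $\sigma$.

\emph{Step 4: a uniform bound for the lifetime.} For $x\in B$ and $T\le1$ put
\[
[x]_T=\|\one_{(0,T]}\|_V+\Big(\sum_{k:\,4^{-k-1}<T}\mathsf k_k(x)^p\Big)^{1/p}.
\]
These functions are Lipschitz on $B$, uniformly in $T$. As $T\downarrow0$ they tend to zero, uniformly on compact sets. Let $A=\{[u_0]_T\le\xi\}\in\cF_0$. By \eqref{eq:free}, \eqref{eq:lin} and \eqref{eq:lip},
\[
\E\one_AY_{u^\ve}(T)^2\lesssim\xi^2+\max_j\ve^{2\rho_j}\,\E\one_AY_{u^\ve}(T)^2<\infty .
\]
If $\ve$ was fixed small enough, the last term can be absorbed. Chebyshev's inequality then gives
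\begin{equation}\label{eq:life}
\P\Big([u_0]_T\le\xi,\ \text{and either }\sigma\le T\text{ or }\|\one_{(0,T]}u\|_V>1\Big)\le C\xi^2,
\end{equation}
where $C$ does not depend on $T$, $\xi$, $u_0$ or the initial time.

\emph{Step 5: proof of \eqref{i:uni} and \eqref{i:blow}.} We use a restarting argument in the spirit of \cite{BC96}. Suppose that $v(t)\to u_0$ in $B$. On $\{\tau>1/n\}$ the shifted solution $v(1/n+\cdot)$ is regular. By Step 3 it is a restriction of the solution from Step 2 with datum $v(1/n)$. On $A=\{\tau>T,\ [u_0]_T<\xi\}$ we have $\tau>T+1/n$ and $[v(1/n)]_T\le\xi$ for all large $n$. By \eqref{eq:life} and Fatou's lemma, outside a subset of $A$ of probability at most $C\xi^2$, we have $\|\one_{(0,T]}v(1/n+\cdot)\|_V\le1$ for infinitely many $n$. There $\one_{(0,T]}v\in V$, by the Fatou property. Letting $T\downarrow0$ and then $\xi\downarrow0$ shows that $v$ is regular. This proves \eqref{i:uni}.

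For \eqref{i:blow}, let $\tau_n=\inf\{t\in[t_0,\sigma):\|u(t)\|_\infty\ge n\}$. On $\{t_0<\sigma<\infty\}$ we have $\tau_n<\sigma$ and $\tau_n\uparrow\sigma$. Apply \eqref{eq:life} to the equation restarted at $\tau_n$, and let $n\to\infty$. This gives
\[
\P\Big(t_0<\sigma<\infty,\ \sup_{t_0\le t<\sigma}[u(t)]_T\le\xi\Big)\le C\xi^2 .
\]
Now let $T\downarrow0$ and then $\xi\downarrow0$.

\emph{Step 6: proof of \eqref{i:init}.} Return to the original triple. By Proposition \ref{p:nonlin}(1), we can run Step 2 with $V=E^s_{q,p}$, and by Step 3 this gives the same solution. Put $h_j=N_j^\ve(u^\ve)$ and $P_k=e^{4^{-k}\Delta}$. Since $s<0$, we have $\|x\|_B\eqsim\|(2^{ks}\|P_kx\|_q)_k\|_{\ell^p}$. Test the equation with the kernel of $P_k$. For $t\le4^{-k}$ we get
\[
\|P_k(u^\ve(t)-u_0)\|_q\lesssim\sum_{l\ge k}4^{k-l}\|u^\ve_l\|_q+\|(T_1h_1)_k\|_q+\|(T_2h_2)_k\|_q+\sup_{t'\le4^{-k}}\|M_k(t')\|_q=:Z_k ,
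\]
where $M_k$ is a stochastic integral with $\langle M_k\rangle_{4^{-k}}^{1/2}\lesssim(T_3h_3)_k$. By \eqref{eq:lip} and (F3), a.s.\ $(2^{ks}Z_k)_k\in\ell^p$. For fixed $k$, the left-hand side tends to zero as $t\downarrow0$. Hence, for $t\in I_n$ and $n\to\infty$, the levels $k\le n$ contribute $o(1)$ to $\|u^\ve(t)-u_0\|_B^p$, by dominated convergence. The levels $k>n$ contribute at most a constant times $(2^{ns}\|u_n^\ve\|_q)^p+\sum_{k>n}(2^{ks}\|P_ku_0\|_q)^p$, which is also $o(1)$. \qed

\subsection{Proof of Theorem \ref{t:non}}
Assume that every system as in the theorem has a local solution for every deterministic datum in $B^s_{q,p}$. We show that $(s,q,p)$ is admissible. All nonlinearities and components of the datum that are not mentioned are zero. In particular, the first component is always $U=e^{t\Delta}u_{0,1}$.

\emph{Step 1: data with a prescribed lower bound.} Choose $\Psi\in C_c^\infty(\R^d)$ such that $\psi=\Delta\Psi$ equals $2$ on the unit ball. For $Q\in\cD_k$ put $\psi_Q(x)=\psi(2^k(x-x_Q)/L)$, where $L^2\ge\max\{d,\|\Delta\psi\|_\infty\}$. Fix a cube $Q_*\in\cD_{k_*}$ in the interior of $\cO$, so small that $\psi_Q$ is supported in $\cO$ for all dyadic $Q\subset Q_*$. For these cubes, $\|e^{t\Delta}\psi_Q-\psi_Q\|_\infty\le t\|\Delta\psi_Q\|_\infty$, and so
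\begin{equation}\label{eq:atom}
e^{t\Delta}\psi_Q\ge1\qquad\text{on }I_k\times Q .
\end{equation}
Let $c\in E^s_{q,p}$ be nonnegative and supported on subcubes of $Q_*$. For signs $\epsilon_Q=\pm1$ set
\begin{equation}\label{eq:data}
u_{0,1}=\sum_Q\epsilon_Qc_Q\psi_Q .
\end{equation}
The terms of level $k$ add up to a function of norm $\lesssim4^{\pm k}\|c_k\|_q$ in $H_D^{\pm2,q}$. By the $J$-method of interpolation, $u_{0,1}\in B^s_{q,p}$ for all signs. If the signs are independent and symmetric, then any linear functional of $u_{0,1}$ is, with probability at least $\frac12$, at least as large in modulus as its value on one given term. We also fix nested cubes $Q_k\in\cD_k$, $k\ge k_*$, with $Q_{k_*}=Q_*$.

\emph{Step 2: the scaling conditions.} Suppose that, for some $j$, either $\gamma\rho_j>\lambda_j$, or $\gamma\rho_j=\lambda_j$ and $p=\infty$. Put $\rho=\rho_j$ and $\gamma_j=\lambda_j/\rho$. Then $c_k=K2^{k\gamma_j}\one_{Q_k}$ defines an element of $E^s_{q,p}$ for every $K>0$. We use the test function method, cf.\ \cite{BP}. Take $0\le\chi\in C_c^\infty((\frac14,1)\times(0,1)^d)$ with integral one, whose derivatives up to order two are $O(\chi^{1/(1+\rho)})$. A multiple of a high power of a cut-off function will do. Write $Q_k=x_k+2^{-k}[0,1)^d$, and on $\{\sigma>4^{-k}\}$ put
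\[
\tilde u(t,x)=2^{-k\gamma_j}u(4^{-k}t,x_k+2^{-k}x),\qquad A=\iint|\tilde u|^{1+\rho}\chi,\qquad Z_i(\varphi)=-\iint\tilde u_i(\partial_t+\Delta)\varphi .
\]
By Step 1, the inequality $|\iint\tilde u_1\chi|\ge K$ holds with probability at least $\frac12$ over the signs, for each $k$. So we can fix signs for which it holds for infinitely many $k$. For these $k$, H\"older's inequality gives
\begin{equation}\label{eq:A}
A\ge K^{1+\rho},\qquad|Z_i(\chi)|+|Z_i(x_1\chi)|\le CA^{1/(1+\rho)},
\end{equation}
with $C$ independent of $k$ and $K$. Here $x_1$ is the first rescaled coordinate.

If $j=1$, take $f_2=|u|^{1+\rho}$. Then $Z_2(\chi)=A$. If $j=2$, take $F_2=x_1|u|^{1+\rho}e_1$ and $F_3=-|u|^{1+\rho}e_1$ on each box $I_k\times Q_k$, and zero elsewhere. Then $Z_2(\chi)+Z_3(x_1\chi)=A$. In both cases \eqref{eq:A} is impossible for large $K$. This contradicts $\sigma>0$.

If $j=3$, let the $i$-th equation have the noise term $|u|^{1+\rho}\dd W^i$, for $i=2,3,4$. Then $Z_2(\chi),Z_3(\chi),Z_4(\chi)$ are the final values of three orthogonal local martingales with the same quadratic variation. Let $\Xi$ be its final value. By \eqref{eq:Rlow} and $\delta_3+\gamma_3\rho=1$,
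\[
\Xi\gtrsim\int\Big(\int|\tilde u|^{1+\rho}\chi\,\dd x\Big)^2\dd t\ge A^2 .
\]
By a time change, $(Z_i(\chi))_{i=2}^4=X_\Xi$ for a Brownian motion $X$ in $\R^3$, defined on an extension of the probability space. So on $\{\sigma>4^{-k}\}$ there is a time $t\gtrsim K^{2+2\rho}$ with $|X_t|\lesssim t^{1/(2+2\rho)}$. By the theorem of Dvoretzky and Erd\H os \cite{DE}, $t^{-\theta}|X_t|\to\infty$ a.s.\ for every $\theta<\frac12$. For large $K$ we conclude that $\P(\sigma>4^{-k})\le\frac12$ for infinitely many $k$. This is again a contradiction.

\emph{Step 3: two necessary bounds.} From now on $j\in\{1,3\}$, $\rho=\rho_j$ and $n=n_j$. For $c$ as in Step 1 and $Q\in\cD_k$ with $Q\subset Q_*$, define
\[
J_Q(c)=\Big(\sum_{l\ge k+2}4^{-l}\sup_{Q'\subset Q}\Big(|Q'|^{\frac1{m_j}-1}\int_{Q'}c_l^{1+\rho}\Big)^n\Big)^{1/n},\qquad c'_Q=\frac{J_Q(c)}{|Q|},
\]
where the supremum is over dyadic cubes. We claim that
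\begin{equation}\label{eq:nec}
J_{Q_*}(c)<\infty\qquad\text{and}\qquad J_{Q_*}(c')<\infty .
\end{equation}
Identify $c$ with the function equal to $c_Q$ on $I_k\times Q$. For $h\ge0$ on $(0,1)\times\cO$, let $\cI(h)=\|h\|_{L^1}$ if $j=1$, and $\cI(h)=\|R_bh\|_{L^2}$ if $j=3$. By \eqref{eq:Rlow}, $\cI(c^{1+\rho})\gtrsim J_{Q_*}(c)$. The Dirichlet heat kernel satisfies $G(t,x;t',y)\gtrsim|Q|^{-1}$ for $x,y\in Q\subset Q_*$, $t\in I_k$ and $t'\le4^{-k-2}$. So also
\begin{equation}\label{eq:second}
\cI\big(G(t,x;\cdot)c^{1+\rho}\big)\gtrsim c'(t,x).
\end{equation}

For a random $h\ge0$ and a deterministic $h_0\ge0$, write $h\succcurlyeq h_0$ if there is $\theta>0$ with $\P(h(t,x)\ge\theta h_0(t,x))\ge\theta$ for all $(t,x)$. In that case, for every deterministic $w\ge0$,
\begin{equation}\label{eq:dom}
\P\big(\cI(wh)\ge\tfrac14\theta^2\,\cI(wh_0)\big)\ge\theta/2,
\end{equation}
also when $\cI(wh_0)=\infty$. Indeed, suppose that $A=\{\cI(wh)\le M\}$ has probability larger than $1-\theta/2$. Then $\E\one_Ah\ge\frac12\theta^2h_0$, and Minkowski's inequality gives $\frac12\theta^2\cI(wh_0)\le M$.

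Let $\dd Y=\dd t$ if $j=1$, and $\dd Y=\dd W^1$ if $j=3$. Consider the datum \eqref{eq:data} and the system
\[
\dd u_{i+1}-\Delta u_{i+1}\,\dd t=\one_{Q_*}|u_i|^{1+\rho}\,\dd Y,\qquad i=1,2 .
\]
For every choice of signs it has a local solution. Put $h=\one_{Q_*}|U|^{1+\rho}$. Since $U$ is bounded away from $t=0$, Definition \ref{d:sol} gives $\cI(h)<\infty$. Testing with eigenfunctions shows that $u_2$ agrees on $(0,\sigma)$ with $z(t)=\int_0^te^{(t-t')\Delta}h\,\dd Y$. This function is also a.s.\ bounded away from $t=0$. So the equation for $u_3$ gives $\cI(\one_{Q_*}|z|^{1+\rho})<\infty$ a.s.

Now let the signs be random and independent of $W$. By Step 1, $h\succcurlyeq c^{1+\rho}$. Thus \eqref{eq:dom} gives the first part of \eqref{eq:nec}. Given the signs, $z(t,x)$ equals $\cI(G(t,x;\cdot)h)$ if $j=1$, and is a centred Gaussian variable with this standard deviation if $j=3$. So \eqref{eq:second} and \eqref{eq:dom} give $|z|\succcurlyeq c'$. One more application of \eqref{eq:dom} gives the second part of \eqref{eq:nec}.

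\emph{Step 4: waves and bumps.} Let $0\le\xi\in\ell^p$. Apply the first part of \eqref{eq:nec} to $c_l=\xi_l2^{-ls}\one_{Q_*}$ if $q\ge m_j(1+\rho)$, and to $c_l=\xi_l2^{l\gamma}\one_{Q_l}$ otherwise. In both cases we obtain
\[
\sum_l4^{-l}\big(\xi_l2^{l(\gamma-d/q_j)}\big)^{n(1+\rho)}<\infty .
\]
Hence $\gamma-d/q_j\le2/(n(1+\rho))$, and equality forces $p\le n(1+\rho)$. This proves \eqref{Cf}, and \eqref{Cg} except for the second entry of the maximum.

\emph{Step 5: the Fujita case.} Suppose that $\gamma\rho=\lambda_j$. Step 4 gives $\gamma(1+\rho)\le2/n+d/m_j=\lambda_j+d$, so $\gamma\le d$. Assume that $\gamma=d$. Let $c_l=\xi_l2^{ld}\one_{Q_l}$, where $\xi_l=i^{-2}$ if $l=2^i$ with $i\ge1$, and $\xi_l=0$ otherwise. Then $c\in E^s_{q,p}$, and
\[
J_{Q_k}(c)^n\ge\sum_{l\ge k+2}\xi_l^{n(1+\rho)}\gtrsim(\log k)^{-2n(1+\rho)} .
\]
Since $c'_{Q_k}=2^{kd}J_{Q_k}(c)$, the same computation gives $J_{Q_*}(c')^n\ge\sum_{k\ge k_*+2}J_{Q_k}(c)^{n(1+\rho)}=\infty$. This contradicts \eqref{eq:nec}. Together with Step 2, this proves \eqref{Cs}.

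\emph{Step 6: the last requirement in \eqref{Cg}.} Let $j=3$ and $\gamma-d/q_3=1/(1+\rho)$. We use the notation \eqref{eq:par}, so that $\kappa=0$. Fix $k\ge k_*+2$. Assign distinct levels $l(Q)\ge k+2$ to the $M\eqsim2^{kd}$ cubes $Q\in\cD_k$ contained in $Q_*$. Let $Q'=Q$ if $q\ge m(1+\rho)$. Otherwise let $Q'$ be one subcube of $Q$ of level $l(Q)$. Define $c^{k}$ by
\[
c^k_{l(Q)}=M^{-1/p}\,2^{-l(Q)s}|Q'|^{-1/q}\one_{Q'},
\]
and by zero on all other levels. Then $\|c^k\|_{E^s_{q,p}}=1$. In both cases $\kappa=0$ gives $J_Q(c^k)\ge M^{-1/\bar p}|Q|^{1/m-1/\eta}$. Since $\delta_3+d/\eta=\gamma-\beta$, it follows that $(c^k)'_Q\gtrsim2^{k(\gamma-\beta-d/\bar p)}$ for all these $Q$.

Let $c=\sum_kk^{-2}c^k\in E^s_{q,p}$. By monotonicity and homogeneity, for every $k$,
\[
J_{Q_*}(c')\gtrsim k^{-2(1+\rho)^2}2^{-k}2^{k(1+\rho)(\gamma-\beta-d/\bar p)}=k^{-2(1+\rho)^2}2^{k(1+\rho)(d/q_3-\beta-d/\bar p)} .
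\]
Now \eqref{eq:nec} forces $1/\bar p\ge1/q_3-\beta/d$. This completes \eqref{Cg}. \qed

\subsection{Proof of Proposition \ref{p:scalar}}
We use a lacunary datum of the kind considered in \cite{BC19,COW}. Take $\phi\in C_c^\infty(\cO)$ with $\int\phi^2=2$, and let $D$ be its support. Put
\[
\phi_k(x)=\phi(x)\cos(2^kx_1),\qquad u_0=\sum_{k\ge1}(4^k/k)^{1/r}\phi_k .
\]
Since $\|\phi_k\|_{H_D^{\pm2,q}}\lesssim4^{\pm k}$, we have $u_0\in B^{-2/r}_{q,p}$ for all $q$ and all $p>r$. The Fourier transform of $\phi^2$ decays rapidly, so $\langle u_0,\phi_k\rangle=(4^k/k)^{1/r}+O(1)$.

Suppose that $(u,\sigma)$ is a local solution. Put $y(t)=\|u(t)\|_{L^1(D)}$, and let $M_k$ be the stochastic integral in Definition \ref{d:sol} for the test function $\phi_k$. We claim that a.s., for all $t<\sigma$,
\begin{equation}\label{eq:sc}
y\in L^r(0,t),\qquad\sup_k\langle M_k\rangle_t\le\Xi_t<\infty,
\end{equation}
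where $\Xi$ is continuous, adapted and nondecreasing. In case (a), the condition $f(\cdot,u)\in L^1$ gives $u\in L^r((0,t)\times\cO)$. Hence $g(\cdot,u)\in L^2((0,t)\times\cO)$, and \eqref{eq:sc} follows. In case (b), use the integrability of the noise term for a test function that dominates $\one_D$. As $g$ is bounded below, this gives $g(\cdot,u)\in L^2(0,t;L^1(D))$, and \eqref{eq:sc} follows again.

Stop when $\Xi$ reaches a given level. Doob's inequality and the Borel--Cantelli lemma then show that a.s.\ $\sup_{t\le4^{-k}}|M_k(t)|\le k$ for all large $k$. Average the weak formulation over $t\in(0,4^{-k})$. Since $\|\Delta\phi_k\|_\infty\lesssim4^k$, we obtain, for large $k$,
\[
(4^k/k)^{1/r}\lesssim4^k\int_0^{4^{-k}}y\,\dd t+k .
\]
The last term is negligible. Thus $\sum_k4^{-k}\big(4^k\int_0^{4^{-k}}y\,\dd t\big)^r$ diverges. By Hardy's inequality, this contradicts \eqref{eq:sc}. \qed

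\subsection{Proofs of Theorem \ref{t:intro} and Corollary \ref{c:leb}}
For $j=1,3$ we have $2/n_j+d/m_j=d+\lambda_j$. So \eqref{Cf} and \eqref{Cg} hold strictly if and only if
\begin{equation}\label{eq:strict}
s>-\frac2{1+\rho_1},\qquad s>-\frac1{1+\rho_3},\qquad\gamma(1+\rho_j)<d+\lambda_j\quad(j=1,3).
\end{equation}
The last two inequalities follow from \eqref{Cs} when $\gamma<d$.

In Theorem \ref{t:intro} we have $\gamma=2/\rho<d$ and $p<\infty$, so \eqref{Cs} holds. The first two inequalities in \eqref{eq:strict} are equivalent to \eqref{eq:line}. Hence part (1) follows from Theorem \ref{t:exist}. Part (2) follows from Proposition \ref{p:scalar}, with $(f,g)=(|u|^{1+\rho},0)$ or $(f,g)=(0,|u|^{1+\rho_3})$. In the first case $g=0$, so the restriction on $\rho_3$ in (a) plays no role in its proof.

For Corollary \ref{c:leb}(1), use $L^r\hookrightarrow B^0_{r,\max\{r,2\}}$, where $\gamma=d/r<d$ and $\gamma\le\gamma_c$. For (2), take $p=2$, $q$ close to $1$, and $\gamma$ slightly larger than $d$. Then $s$ is close to $0$, and \eqref{Cs} and \eqref{eq:strict} hold. Since $-s>d/q'$, finite measures embed compactly into $B^s_{q,2}$. The claims now follow from Theorem \ref{t:exist}, including its part \eqref{i:blow}. \qed

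\end{document}
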